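\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{The mod $2$ cohomology ring of $BSs(8k+4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Ss(n)$ be the half-spin group, with $n\equiv 4 \pmod 8$. We determine the mod $2$ cohomology of $BSs(n)$ as an algebra over the Steenrod algebra. It is an explicitly generated subring of the product of $H^*(BSpin(n))$ with the cohomology rings of two subgroups. As applications, we show that abelian subgroups do not detect this ring, and that $H^*(BSs(n);\Z)$ has elements of order $4$ when $n\geq 20$.
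\end{abstract}
\maketitle

\section{Introduction}

For a compact Lie group $G$, we write $H^*(BG)$ for the cohomology of its classifying space with coefficients in $\F=\F_2$. This ring is classical for $G=SO(n)$, and Quillen \cite{Qui71} computed it for $G=Spin(n)$. The other central quotients of the classical groups are harder. Kono and Mimura \cite{KM75,KM76} found the additive structure for $PSO(4k+2)$, $PU(4k+2)$ and $PSp(4k+2)$. Toda \cite{Tod87} developed a general method for central quotients, which also covers $PU(4)$ and $PSp(4)$.

This paper concerns the \emph{half-spin groups} $Ss(n)=Spin(n)/\langle z\rangle$, where $4\mid n$ and $z$ lies over $-I\in SO(n)$. The Hopf algebra $H^*(Ss(n))$ has been known since \cite{IKT76}. For the classifying space, apart from the cases $Ss(4)\cong SO(3)\times Sp(1)$ and $Ss(8)\cong SO(8)$, the published calculations we know of are confined to low degrees (see for example \cite{Kur25}). We determine the ring $H^*(BSs(n))$, with its Steenrod squares, for every $n\equiv4\pmod 8$. The case $8\mid n$ is not treated.

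We shall identify this ring with its image in a product of known rings. The same kind of description was used for projective unitary groups by Kono and Yagita \cite{KY93}, Vistoli \cite{Vis07} and Fan \cite{Fan25}. Our main tool is the spectral sequence used by Toda. The factor of the product that carries the relation $\sigma^3=0$ below has a counterpart in Kameko's calculation \cite{Kam19} for a quotient of $SU(2)^3$.

Some notation is needed for the statements. Let $n=4m$ with $m\geq3$ odd, and put
\[
R=H^*(BSO(n))=\F[w_2,\dots,w_n],\qquad P(X)=X^n+w_2X^{n-2}+\dots+w_n .
\]
Let $\mu:R\to R[t]$ be the ring homomorphism with $\mu P(X)=P(X+t)$, and let $R^\mu=\{f\mid \mu f=f\}$. Define
\[
\theta_0=w_2,\qquad \theta_{i+1}=Sq^{2^i}\theta_i,\qquad J_i=(\theta_0,\dots,\theta_{i-1})\subset R .
\]
Let $\zeta\in H^*(BSs(n))$ be the top Stiefel--Whitney class of the half-spin representation on which $z$ acts trivially. Its degree is $2^{2m}$.

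\begin{thm}[Quillen \cite{Qui71}]\label{thm:quillen}
The sequence $\theta_0,\dots,\theta_{2m-1}$ is regular in $R$, and $H^*(BSpin(n))=(R/J_{2m})[\zeta]$.
\end{thm}

Identify $\mathbb R^n=\mathbb C^{2m}=\mathbb H^m$, where $\mathbb H=\mathbb C\oplus\mathbb Cj$. Let $N\subset SO(n)$ be generated by the diagonal torus and complex conjugation, and let
\[
L=\{\mathrm{diag}(\pm g,\dots,\pm g,g)\mid g\in SO(4)\}\cong SO(4)\times\{\pm1\}^{m-1}.
\]
Denote by $\bar N,\bar L$ their images in $PSO(n)$, and by $\hat N,\hat L$ the preimages of $\bar N,\bar L$ in $Ss(n)$. Let $x,c\in H^2(BPSO(n))$ classify the double covers $SO(n)$ and $Ss(n)$ respectively, and put $x'=Sq^1x$, $c'=Sq^1c$. We shall see in Lemma \ref{lem:subgroups} that
\begin{align*}
C_1:=H^*(B\bar N)&=\F[\sigma,x,v_1,\dots,v_{2m-1}], & H^*(B\hat N)&=C_1[\eta]/(c,c'),\\
C_2:=H^*(B\bar L)&=\F[x,x',c,c',\ell_1,\dots,\ell_{m-1}], & H^*(B\hat L)&=C_2[\eta]/(c,c').
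\end{align*}
Here $\sigma,\ell_i$ have degree $1$, the $v_i$ have degree $2$, and $\eta$ has degree $4$. In $C_1$ we have $(c,c')=(\sigma^2+\sum v_i,\ \sigma^3)$. We put $v_{2m}=\ell_m=0$ and $\ell=\sum\ell_i$, and write $e_j$ for the $j$th elementary symmetric polynomial.

Let $I_1\subset C_1$ be the ring of invariants of the Weyl group $W$ of $SO(n)$. Let $\Gamma\subset SO(3)$ be the diagonal four-group, and put $\psi(X)=\prod_\lambda(X+\lambda)$, where $\lambda$ runs over $H^1(B(\Gamma\times\Gamma))$. The coefficients of $\psi$ lie in $H^*(B(SO(3)\times SO(3)))=\F[x,x',c,c']$. Define
\[
I_2=\F[x,x',c,c',\phi_2,\dots,\phi_m]\subset C_2,\qquad
\phi_j=e_j\bigl(\psi(\ell_1+\ell),\dots,\psi(\ell_m+\ell)\bigr).
\]
The first step is a formula for the adjoint group.

\begin{thm}\label{thm:pso}
Let $\PP$ be the ring of triples $(f_0,f_1,f_2)\in R^\mu\times I_1\times I_2$ such that $f_0,f_1$ agree in $H^*(BN)$, $f_0,f_2$ agree in $H^*(BL)$, and $f_1,f_2$ agree in $H^*(B(\bar N\cap\bar L))$. Then restriction gives an isomorphism $H^*(BPSO(n))\cong\PP$.
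\end{thm}

Our main result is the following.

\begin{thm}\label{thm:main}
The restriction map
\[
H^*(BSs(n))\longrightarrow H^*(BSpin(n))\times H^*(B\hat N)\times H^*(B\hat L)
\]
is injective. Its image is the subring generated by the image of $\PP$, the restriction of $\zeta$, and the elements $y_i$ and $Sq^1y_i$ for $2\leq i<2m$, where $y_{i+1}=Sq^{2^i}y_i$ and
\[
y_2=\Bigl(w_6,\ \ e_3(v)+x\bigl(\eta+e_2(v)\bigr)+\tfrac{m-1}{2}\bigl(x^3+x'^2\bigr),\ \ x(\eta+\ell^4)\Bigr).
\]
\end{thm}

The Steenrod squares in the three factors, and the maps occurring in the definition of $\PP$, are explicit (see Section \ref{sec:classical}). So the theorem determines $H^*(BSs(n))$ as an algebra over the Steenrod algebra.

\begin{cor}\label{cor:app}
\begin{enumerate}
\item There is a class $\xi\in H^{15}(BSs(n))$, vanishing on $BSpin(n)$, with $\xi^2\neq0$ and $\xi^3=0$. The class $\xi^2$ vanishes on every closed abelian subgroup.
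\item If $n\geq20$, then $H^{13}(BSs(n);\Z)$ contains an element of order $4$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (2) has no analogue for $BSpin(n)$, where all torsion has order $2$ by a theorem of Kono \cite{Kon86}.
\end{rem}

\begin{nota}
A class and its pullbacks are denoted by the same letter. We write $\PS(M)$ for the Poincar\'e series of $M$ in the variable $q$, and we compare series coefficientwise. We put
\[
\nu=\prod_{j=2}^m\frac1{1-q^{16j}},\qquad \kappa=\prod_{i=3}^{2m}\frac1{1-q^{4i}},\qquad \beta=\frac{\kappa-\nu}{1+q^4}.
\]
\end{nota}

\section{Classical results for central quotients}\label{sec:classical}

Let $z$ be a central element of order $2$ in a compact Lie group $G$. The action of $B\langle z\rangle$ on $BG$ gives a coaction $\mu:H^*(BG)\to H^*(BG)[t]$, which commutes with the Steenrod squares. We regard it as an action of the additive group $\mathbb G_a=\mathrm{Spec}\,\F[t]$. For $(SO(n),-I)$ it is the map $\mu$ of the introduction. Write
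\[
\HH^s(S)=\mathrm{Cotor}^s_{\F[t]}(\F,S)=H^s(\mathbb G_a,S).
\]
There is a multiplicative spectral sequence, natural in $(G,z)$,
\begin{equation}\label{eq:ss}
E_2^s=\HH^s(H^*(BG))\Longrightarrow H^*(B(G/\langle z\rangle)),
\end{equation}
in which $d_r$ raises $s$ by $r$ (see \cite{Tod87}). We always grade it by total degree. Its filtration satisfies $F^sH^d=0$ for $2s>d$, and $F^1$ is the kernel of the map to $H^*(BG)$. The cobar classes $[t]$ and $[t^2]$ detect the class $x$ of the double cover and $x'=Sq^1x$. We denote them by $x$ and $x'$ as well.

The following change of rings is a form of Toda's method for computing $E_2$.

\begin{lem}\label{lem:slice}
Let $S$ be a commutative algebra with an action of $\mathbb G_a$, and let $D$ be a subring of invariants. Suppose that $\mu p=p+f(t)$, where $p\in S$ and $f\in D[t]$ is monic and additive. Then $\HH^*(S)=H^*(\ker f,S/(p))$, where $\ker f$ is a group scheme over $D$.
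\end{lem}
\begin{proof}
The function $p$ is an equivariant map from $\mathrm{Spec}\,S$ to the affine scheme $\mathbb G_a/\ker f$. So $S$ is induced from $S/(p)$, induction is exact, and Shapiro's lemma applies \cite[I.4.6, I.5.13]{Jan03}.
\end{proof}

If $\deg f=4$, the coalgebra $D[t]/(f)$ has basis $1,t,t^2,t^3$, and its coproduct does not depend on $f$. Its dual is an exterior algebra on the operators $\partial_1,\partial_2$ dual to $t,t^2$. Hence $H^*(\ker f,M)$ is the cohomology of the complex
\begin{equation}\label{eq:koszul}
M[x,x'],\qquad d=x\partial_1+x'\partial_2 .
\end{equation}
If $\deg f=2$, the corresponding complex is $M[x]$ with $d=x\partial_1$.

We now turn to the subgroups. Let $\ep_1,\dots,\ep_{2m}$ be the weights of $\mathbb C^{2m}$. The two choices of $z$ are interchanged by an automorphism. We take for $z$ the image of $-1$ under the map $Sp(1)\to Spin(n)$ given by left multiplication on $\mathbb H^m$. The character lattice of $Ss(n)$ is then generated by the roots and
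\[
b=\tfrac12(\ep_1+\dots+\ep_{2m-1}-\ep_{2m}).
\]

Each of $N$ and $\bar N$ is a semidirect product $T\rtimes\Z/2$, where $T$ is a torus and $\Z/2$ acts by inversion. Let $\sigma$ be the class of degree one coming from $\Z/2$. A character $\chi$ of $T$ extends to a homomorphism to $O(2)$, which has a twisted Euler class $\tilde\chi\in H^2(-;\Z^\sigma)$. Since $H^2(\Z/2;\Z^\sigma)=0$, this class is determined by its restriction $\chi$ to $T$. So its mod $2$ reduction $\langle\chi\rangle$ is additive and $W$-equivariant in $\chi$. It satisfies $Sq^1\langle\chi\rangle=\sigma\langle\chi\rangle$.

Put $u_i=\langle\ep_i\rangle\in H^2(BN)$, and put $v_i=\langle\ep_i-\ep_{2m}\rangle$ and $\gamma=\sum v_i$ in $H^2(B\bar N)$. Let $\ell_1,\dots,\ell_{m-1}$ be the classes of the sign characters of $L$ and $\bar L$.

\begin{lem}\label{lem:subgroups}
The cohomology rings of $B\bar N$, $B\bar L$, $B\hat N$, $B\hat L$ are as stated in the introduction. In $C_1$ we have $x=\langle2\ep_i\rangle$ and $c=\gamma+\sigma^2$. The class $\eta$ is pulled back from $BSp(1)$, so that $Sq\,\eta=\eta+\eta^2$, and it is nonzero on the center of $Ss(n)$.
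\end{lem}
\begin{proof}
The characters $2\ep_{2m}$ and $\ep_i-\ep_{2m}$ form a basis of the root lattice. By the Leray--Hirsch theorem, $C_1$ is polynomial on their classes and $\sigma$. A class of degree two is therefore determined by its restrictions to $T$ and to the subgroup generated by complex conjugation. Complex conjugation is an involution in $SO(n)$, and its lifts to $Spin(n)$ have square $(-1)^m=-1$. Hence $x=\langle2\ep_i\rangle$ and $c=\langle2b\rangle+\sigma^2=\gamma+\sigma^2$. Thus $c$ is the pullback of $w_2$ along the map $\bar N\to O(2)\subset SO(3)$ defined by $2b$, and $c'=\sigma\gamma$.

Next, $\bar L=SO(3)\times SO(3)\times\{\pm1\}^{m-1}$. Since $m$ is odd, the map $Sp(1)\times Sp(m)\to Spin(n)$ sends $(-1,1)$ to $z$ and $(1,-1)$ to $-z$. Hence
\begin{equation}\label{eq:Lhat}
\hat L=SO(3)\times Sp(1)\times\{\pm1\}^{m-1}\subset SO(3)\times Sp(m)\subset Ss(n).
\end{equation}
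So $c$ is the class $w_2$ of the second factor $SO(3)$, while $x$ is the sum of the two classes $w_2$. This gives $C_2$.

In both cases the double cover is pulled back from $Sp(1)\to SO(3)$, and $C_i$ is free over $H^*(BSO(3))=\F[c,c']$. The remaining assertions follow from the Eilenberg--Moore spectral sequence.
\end{proof}

We record the maps that occur in the definition of $\PP$. First,
\[
S_1:=H^*(BN)=\F[\sigma,u_1,\dots,u_{2m}],\qquad
S_2:=H^*(BL)=\F[w_2,w_3,w,\ell_1,\dots,\ell_{m-1}],
\]
where $w$ is the top Stiefel--Whitney class of $SO(4)$. Put $P_4(X)=X^4+w_2X^2+w_3X+w$. The maps $R\to S_1$ and $R\to S_2$ are given by
\begin{equation}\label{eq:restr}
P(X)\mapsto\prod_{i=1}^{2m}(X^2+\sigma X+u_i),\qquad P(X)\mapsto\prod_{i=1}^mP_4(X+\ell_i).
\end{equation}
The maps $C_i\to S_i$ send $x,x'$ to zero, $c,c'$ to $w_2,w_3$, and $v_j$ to $u_j+u_{2m}$. Their kernels are generated by $x,x'$.

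The group $\bar N\cap\bar L$ is the product of $\{\pm1\}^{m-1}$ with the group $\bar N$ for $n=4$. Its cohomology ring is $\F[\sigma,x,c,\ell_1,\dots,\ell_{m-1}]$, and in this ring
\begin{equation}\label{eq:meet}
v_{2i}=\ell_i^2+\sigma\ell_i,\quad v_{2i-1}=v_{2i}+\gamma,\quad \gamma=c+\sigma^2,\quad x'=\sigma x,\quad c'=\sigma\gamma .
\end{equation}

Finally, $\mu u_i=u_i+t^2+\sigma t$ and $\mu w=P_4(t)$. So Lemma \ref{lem:slice} gives
\begin{equation}\label{eq:E2sub}
\HH^*(S_1)=\F[\sigma,v_1,\dots,v_{2m-1},x],\qquad
\HH^*(S_2)=\F[w_2,w_3,\ell_1,\dots,\ell_{m-1},x,x'],
\end{equation}
with $x'=\sigma x$ in the first ring. These have the same Poincar\'e series as $C_1$ and $C_2$. Hence \eqref{eq:ss} collapses for $N$ and for $L$.

\section{The $E_2$-term for $PSO(n)$}

Put $D=\F[w_2,w_3]$, and note that $J_2=(w_2,w_3)$. Since $m$ is odd, $P$ has an approximate $m$th root in the sense of \cite{AM73}. That is, there is a unique expansion
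\[
P=Q^m+\sum_{j=1}^{m-1}F_j\,Q^{m-1-j},
\]
where $Q=X^4+w_2X^2+w_3X+p$ and $F_j=a_{j1}X^3+a_{j2}X^2+a_{j3}X+a_{j4}$. Here $\deg a_{ji}=4j+i$, and $R=D[p,a_{ji}]$. By uniqueness, $\mu Q(X)=Q(X+t)$ and $\mu F_j(X)=F_j(X+t)$. Lemma \ref{lem:slice} gives
\[
\HH^*(R)=H^*(\mathcal V,M),\qquad \HH^*(R/J_2)=H^*(\alpha_4,M_0).
\]
Here $\mathcal V=\ker(t^4+w_2t^2+w_3t)$, $\alpha_r=\ker(t^r)$, $M=D[a_{ji}]$ and $M_0=\F[a_{ji}]$. Both actions preserve the polynomial degree in the variables $a_{ji}$.

Up to regrading, $M_0$ is the tensor product of $m-1$ copies of $A=\F[a_1,a_2,a_3,a_4]$, on which $\alpha_4$ acts by
\[
a_1\mapsto a_1,\quad a_2\mapsto a_2+a_1t,\quad a_3\mapsto a_3+a_1t^2,\quad a_4\mapsto a_4+a_3t+a_2t^2+a_1t^3 .
\]
The elements $\delta=a_2^2+a_1a_3$ and $a_4^4$ are invariant. Let $A_d\subset A$ be the forms of degree $d$. The module $a_1A_1$ is free, and we put $Y=A_2/a_1A_1$. On the monomial basis of $Y$, the nonzero operations are
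\begin{gather*}
\partial_2(a_4^2)=a_3^2,\qquad \partial_2(a_3a_4)=a_2a_3,\qquad \partial_2(a_2a_4)=a_2^2,\\
\partial_1(a_3a_4)=a_3^2,\qquad \partial_1(a_2a_4)=a_2a_3 .
\end{gather*}
Thus $Y$ has a filtration with three quotients, each isomorphic to the module $Z=\F\{1,t^2\}$ induced from the trivial $\alpha_2$-module.

By a stable isomorphism we mean an isomorphism in the stable category of $\alpha_4$-modules. Such maps are preserved by tensor products and induce isomorphisms on Tate cohomology $\hat H^*$.

\begin{lem}\label{lem:stable}
Multiplication $\F[a_4^4]\otimes\bigl(\F\oplus(\F[\delta]\otimes A_2)\bigr)\to A$ is a stable isomorphism.
\end{lem}
\begin{proof}
By Dade's lemma \cite{Dad78}, a finite-dimensional module is free if, over $\overline\F$, every nonzero linear combination $\partial$ of $\partial_1,\partial_2$ has zero homology on it. We apply this to the cone of the map, in each polynomial degree. So it suffices to show that the map is an isomorphism on $\partial$-homology for every such $\partial$.

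For the derivation $\partial_1$ we have $H(A,\partial_1)=\F[a_2^2,a_4^2]$ and $H(A_2,\partial_1)=\F\{a_2^2,a_4^2\}$, and $\delta$ represents $a_2^2$. This settles the case $\partial=\partial_1$.

Let $\partial=\partial_2+\lambda\partial_1$. Then $H(A_2,\partial)=0$ by the formulas for $Y$. Also $\F[a_4^4]$ is a direct summand of the module $A$, as one sees by setting $a_1=a_2=a_3=0$. So it is enough to bound $H(A,\partial)$ from above by $\F[a_4^4]$. The operators with $\lambda\neq0$ are conjugate up to scalars, by means of the grading $\deg a_i=i$. By semicontinuity we may therefore assume $\lambda=0$.

Filter $A$ by the number of factors $a_1,a_3$ in a monomial. Since
\[
\partial_2(fg)=\partial_2f\cdot g+\partial_1f\cdot\partial_1g+f\cdot\partial_2g,
\]
the leading part of $\partial_2$ is the derivation $a_4\mapsto a_2$, $a_3\mapsto a_1$. Its homology is $\F[a_3^2,a_4^2]$. The next differential sends $a_3^{2i}a_4^{2j}$ to $j\,a_3^{2i+2}a_4^{2j-2}$, and its homology is $\F[a_4^4]$.
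\end{proof}

\begin{prop}\label{prop:E2}
\begin{enumerate}
\item For all $s\geq0$, the $D$-module $\HH^s(R)$ is free, and $\HH^s(R)/(w_2,w_3)=\HH^s(R/J_2)$.
\item As an $\F[x,x']$-module, $\HH^{>0}(R/J_2)=U\oplus U'$, where
\[
U=(x,x')\cdot\F[x,x',a_{14}^4,\dots,a_{m-1,4}^4],
\]
and $x:U'^s\to U'^{s+1}$ is bijective for $s\geq1$. With $\sigma$ acting as $x^{-1}x'$, each $U'^s$ is free over $\F[\sigma]/(\sigma^3)$. Moreover $\PS(U'^s/\sigma)=q^{2s}\beta$, and restriction $U'^s/\sigma\to H^s(\alpha_2,M_0)$ is injective.
\item The ring $\HH^*(R/J_2)$ is generated by $\HH^0$, $x$ and $x'$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:stable}, $M_0$ is stably isomorphic to $\F[a_{j4}^4]\oplus Y'$, where $Y'$ is a direct sum of modules of the form $Y\otimes Y''$. Such a module is filtered by three copies of $Z\otimes Y''$. We have
\[
\hat H^*(\alpha_4,Z\otimes Y'')=\hat H^*(\alpha_2,Y'')=H(Y'',\partial_1)[x^{\pm1}],
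\]
and $x'$ acts on this group as zero. Hence $x$ is bijective on $\hat H^*(Y')$, and $x'^3$ annihilates it. This gives the decomposition in (2), with $U'^s=\hat H^s(Y')$. It also gives (3), since $H^0\to\hat H^0$ is onto.

Fix a polynomial degree $d$. Let $\nu_d$ and $\kappa_d$ be the dimensions, in that degree, of $\F[a_{j4}^4]$ and of $H(M_0,\partial_1)=\F[a_{j2}^2,a_{j4}^2]$. As $\dim H(Y,\partial_1)=2$, the filtration shows that in this degree
\begin{equation}\label{eq:bound}
\dim H^s(\alpha_4,M_0)\leq(s+1)\nu_d+\tfrac32(\kappa_d-\nu_d)\qquad(s\geq1).
\end{equation}

Now extend scalars from $D$ to an algebraic closure of its fraction field. Then $\mathcal V$ becomes a Klein four-group $V$. The linear forms $F_j(\tau)$, $\tau\in V$, are a system of variables that $V$ permutes freely. Among the monomials of degree $d$ in them, $\nu_d$ are fixed by $V$, and $\kappa_d$ are fixed by a given subgroup of order two. By Shapiro's lemma, the rank of $H^s(\mathcal V,M)$ over $D$ in this degree equals the right side of \eqref{eq:bound}.

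In polynomial degree $d$, \eqref{eq:koszul} is a complex of finitely generated free graded $D$-modules. Replace it by a minimal complex. Its $s$th term has rank equal to the left side of \eqref{eq:bound}, and this rank is at least that of the $s$th cohomology. So \eqref{eq:bound} is an equality for all $s\geq1$, and all differentials of the minimal complex vanish. This proves (1).

The extension $0\to\F\to Z\to\F\to0$ has class $x'$. It gives an exact sequence
\[
\hat H^{s-1}(Y')\xrightarrow{x'}\hat H^s(Y')\to x^sH(Y',\partial_1)\to\hat H^s(Y')\xrightarrow{x'}\hat H^{s+1}(Y'),
\]
where the second map is restriction to $\alpha_2$ and the third lowers degree by $2$. This proves the injectivity in (2). It also shows that in polynomial degree $d$ the kernel and cokernel of $\sigma$ on $U'^s$ have dimension $\frac12(\kappa_d-\nu_d)$. Since \eqref{eq:bound} is an equality, this is one third of the dimension of $U'^s$. As $\sigma^3=0$, the module $U'^s$ is free over $\F[\sigma]/(\sigma^3)$. The exact sequence now gives $q^{2s}(\kappa-\nu)=(1+q^4)\PS(U'^s/\sigma)$.
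\end{proof}

\section{Proof of Theorem \ref{thm:pso}}

We begin with a detection statement for the $E_2$-term. By \eqref{eq:E2sub}, each $\HH^s(S_i)$ is free over $D$, so $\HH^s(S_i/J_2)=\HH^s(S_i)/(w_2,w_3)$.

\begin{lem}\label{lem:detect}
For $s\geq1$, the map $\HH^s(R/J_2)\to\HH^s(S_1/J_2)\times\HH^s(S_2/J_2)$ is injective. The map $\F[x,x',a_{j4}^4]\to\HH^*(S_2/J_2)$ is also injective.
\end{lem}
\begin{proof}
In $S_2/J_2$ we have $P=\prod(X^4+w+\ell_i^4)$. Hence $p,a_{14},\dots,a_{m-1,4}$ is a system of parameters of this ring. So the $a_{j4}$ are algebraically independent in $S_2/(J_2,p)=\F[\ell_1,\dots,\ell_{m-1}]$, which proves the second assertion. The summand $U'$ is annihilated by $x'^3$, so it maps to zero in the domain $\HH^*(S_2/J_2)$. It remains to show that $U'^s$ injects into $\HH^s(S_1/J_2)$.

Both modules are free over $\F[\sigma]/(\sigma^3)$, so it suffices to prove injectivity modulo $\sigma$. We set $\sigma=0$ and restrict to $\alpha_2$, which acts trivially on $S_1/(J_2,\sigma)=\F[u]/(e_1(u))$. The resulting map factors as
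\[
U'^s/\sigma\to H^s(\alpha_2,R/J_2)=x^s\,\F[p,a_{j2}^2,a_{j4}^2]\to x^s\,\F[u]/(e_1(u)).
\]
The first map is injective, even after setting $p=0$, by Proposition \ref{prop:E2}(2). The second is injective because $P$ maps to $\prod(X^2+u_i)$, so that $p,a_{j2},a_{j4}$ map to polynomial generators of $\F[e_2(u),\dots,e_{2m}(u)]$.
\end{proof}

\begin{cor}\label{cor:detect}
The spectral sequence \eqref{eq:ss} collapses for $(SO(n),-I)$, and $F^1H^*(BPSO(n))$ injects into $C_1\times C_2$. If $f\in F^1H^*(BPSO(n))$ maps to zero in $C_1/(c,c')\times C_2/(c,c')$, then $f\in(c,c')$.
\end{cor}
\begin{proof}
For $s\geq1$, the map $\HH^s(R)\to\HH^s(S_1)\times\HH^s(S_2)$ is a graded map of free $D$-modules which is injective modulo $(w_2,w_3)$. So it is injective. Since \eqref{eq:ss} collapses for $N$ and $L$, the first two assertions follow.

The leading terms of $c,c'$ are $w_2,w_3$, and these form a regular sequence in all three associated graded rings. So the associated graded rings of the quotients by $(c,c')$ are $\HH^*(R/J_2)$ and $\HH^*(S_i/J_2)$. The last assertion follows from Lemma \ref{lem:detect}.
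\end{proof}

\begin{lem}\label{lem:I2}
The image of $H^*(BPSO(n))$ in $C_2$ is $I_2$.
\end{lem}
\begin{proof}
The ring $C_2$ embeds in the cohomology of $E=\Gamma\times\Gamma\times\{\pm1\}^{m-1}\subset\bar L$. Let $\tilde\Gamma\subset SO(4)$ be the extraspecial group over $\Gamma\times\Gamma$. Block diagonal matrices with entries in $\tilde\Gamma$ normalize $E$, and they induce all the substitutions $\ell_i\mapsto\ell_i+\lambda_i$ with $\lambda_i\in H^1(B(\Gamma\times\Gamma))$, $i<m$. The invariants of these substitutions are the polynomials in the $\psi(\ell_i)$ over $H^*(B(\Gamma\times\Gamma))$.

Block permutation matrices permute the $m$ elements $\psi(\ell_i+\ell)$, whose sum is zero. Since $m$ is odd, their span is a complement to a trivial summand of the permutation module. So the invariants of both groups form the ring $H^*(B(\Gamma\times\Gamma))[\phi_2,\dots,\phi_m]$. Taking also invariants under the normalizer of $\Gamma\times\Gamma$ in $SO(3)\times SO(3)$, we see that the image lies in $I_2$.

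On the other hand, by Proposition \ref{prop:E2}(1) and the second assertion of Lemma \ref{lem:detect}, the image of $\HH^*(R)$ in $\HH^*(S_2)$ has Poincar\'e series at least $\nu/(1-q^2)^2(1-q^3)^2=\PS(I_2)$. Since both spectral sequences collapse, the same bound holds for the image in $C_2$.
\end{proof}

\begin{lem}\label{lem:I1}
Let $K$ be the kernel of $I_1\to H^*(B(\bar N\cap\bar L))$. Then
\[
\PS(K)\leq\frac{\beta}{(1-q)(1-q^2)^2}.
\]
\end{lem}
\begin{proof}
Writing $v_i=u_i+u_{2m}$, identify $C_1$ with the subring of $\F[\sigma,x,u_1,\dots,u_{2m}]$ invariant under simultaneous translation of the $u_i$. The group $W$ acts by permuting the $u_i$ and adding $x$ to an even number of them. Put $z_i=u_i^2+xu_i$. The invariants of the latter substitutions form the free $\F[\sigma,x,z_1,\dots,z_{2m}]$-module on $1,\gamma$, and $\gamma^2+x\gamma=e_1(z)$. Hence $I_1$ is the subring of
\[
\F[\sigma,x,\gamma,e_2(z),\dots,e_{2m}(z)]
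\]
invariant under simultaneous translation of the $z_i$.

Filtering by powers of $(\sigma,x,\gamma)$, we get $\PS(I_1)\leq\PS(I')/(1-q)(1-q^2)^2$. Here $I'$ is the ring of translation invariants of $\F[e_2,\dots,e_{2m}]$, with $e_1=0$ and $\deg e_i=4i$. Translation by $\lambda$ sends $e_2$ to $e_2+\lambda^2$, so setting $e_2=0$ is injective on $I'$. It maps $I'$ into the kernel of the derivation $e_{2j}\mapsto e_{2j-1}\mapsto0$ of $\F[e_3,\dots,e_{2m}]$. This ring has series $\kappa$, and the homology of the derivation has series $\nu$. So the kernel has series $\nu+\beta$, and $\PS(I')\leq\nu+\beta$.

By Lemma \ref{lem:I2}, the image of $I_1$ in $H^*(B(\bar N\cap\bar L))$ contains $\phi_2,\dots,\phi_m$, as well as $\sigma,x,c$. These elements form a system of parameters. So the image has series at least $\nu/(1-q)(1-q^2)^2$, and the lemma follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pso}]
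By Corollary \ref{cor:detect} and Lemma \ref{lem:I2}, $H^*(BPSO(n))$ injects into $\PP$ and maps onto $R^\mu$. It remains to show that $F^1$ maps onto the set $\PP'$ of triples with $f_0=0$.

For such a triple, $f_1\in xI_1$. Also $f_2\in(x,x')I_2$, since $c,c',\phi_2,\dots,\phi_m$ are algebraically independent modulo $(x,x')$. If $f_2=0$, then $f_1\in xK$. Hence
\[
\PS(\PP')\leq\PS\bigl((x,x')I_2\bigr)+\frac{q^2\beta}{(1-q)(1-q^2)^2}
=\frac{\PS(U)+\PS(U')}{(1-q^2)(1-q^3)}.
\]
The right side is $\PS(F^1)$, by Proposition \ref{prop:E2} and the collapse of \eqref{eq:ss}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first construct the class of degree six. We use the fact that, for a compact connected Lie group $G$, restriction to a maximal torus identifies $H^4(BG;\Z)$ with the group of Weyl invariant integer valued quadratic forms on the cocharacter lattice (see \cite{Hen17}).

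\begin{lem}\label{lem:y}
There is a class in $H^6(BSs(n))$ whose restriction is the triple $y_2$ of Theorem \ref{thm:main}.
\end{lem}
\begin{proof}
Let $G=(Spin(n)\times Sp(1))/\langle(z,-1)\rangle$, and let $\ep_0$ be the weight of $Sp(1)$. The cocharacter lattice of $G$ is generated by the coroots and the vector $(\frac12,\dots,\frac12)$. The form
\[
\tilde\omega=\tfrac12(\ep_1^2+\dots+\ep_{2m}^2)-m\ep_0^2
\]
takes integer values on it. Let $\omega\in H^4(BG)$ be its mod $2$ reduction. It is nonzero on the fiber $BSp(1)$ of $BG\to BSs(n)$, so $H^*(BG)=H^*(BSs(n))[\omega]$. Thus $Sq^2\omega=y+\lambda x\omega$ with $y\in H^6(BSs(n))$ and $\lambda\in\F$.

Left multiplication by $Sp(1)$ and the second factor of $G$ generate a subgroup $SO(4)\subset G$. On it $\omega=w_4$, $x=w_2$ and $y\in\F[w_2,w_3]$. Since $Sq^2w_4=w_2w_4$ in $H^*(BSO(4))$, we get $\lambda=1$. Hence
\[
y=Sq^2\omega+x\omega .
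\]
On $Spin(n)\subset G$ we have $\omega=w_4$ and $x=0$, so $y=w_6$.

The subgroup $SO(3)\times Sp(m)$ in \eqref{eq:Lhat} lifts to $G$ by the diagonal map of $Sp(1)$. On it the $\ep_i$ restrict to $\ep_0\pm\tau_j$, where the $\tau_j$ are the weights of $Sp(m)$. So $\tilde\omega=\sum\tau_j^2$, and $\omega$ is the generator of $H^4(BSp(m))$. Thus $Sq^2\omega=0$, and on $\hat L$ we have $y=x\sum_j(\eta+\ell_j^4)=x(\eta+\ell^4)$.

Finally, put $a=2\ep_{2m}$ and consider the map $\hat N\to O(2)\subset SO(3)$ defined by the character $a+2b$. It pulls $w_2$ back to $x+\gamma+\sigma^2=x$. The double cover $G\to Ss(n)\times SO(3)$ is classified by $x+w_2$, so we obtain a lift $\hat N\to G$, on whose torus $\ep_0=\ep_{2m}+b$. With $k=(m-1)/2$, substitution gives
\[
\tilde\omega=(2-m)b^2-e_2(\ep_1-\ep_{2m},\dots,\ep_{2m-1}-\ep_{2m})-3k\,a\cdot2b+(2k^2-k)a^2 .
\]
Each term on the right extends to $H^4(B\hat N;\Z)$. Indeed, $b^2$ comes from $BSp(1)$, and the other terms are products of twisted Euler classes. Since $H^2(\Z/2;\Z^\sigma)=0$, the kernel of restriction from $H^4(B\hat N;\Z)$ to the torus comes from $H^4(\Z/2;\Z)$. It reduces to zero mod $2$, because $\sigma^4=0$. Therefore
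\[
\omega=\eta+e_2(v)+k\,x(x+\sigma^2)\quad\text{in }H^*(B\hat N).
\]
Using $e_1(v)=\sigma^2$ and $\sigma^3=0$, we find $Sq^2e_2=e_1e_2+e_3+\sigma^2e_2=e_3$ and $Sq^2(x^2+x\sigma^2)=0$. So $Sq^2\omega=e_3(v)$. As $x'=\sigma x$, this gives the stated formula.
\end{proof}

We denote this class by $y_2$ too, and put $y_{i+1}=Sq^{2^i}y_i\in H^*(BSs(n))$. Likewise put $g_2=w_6$ and $g_{i+1}=Sq^{2^i}g_i$ in $R$, so that $y_i$ restricts to $g_i$ on $BSpin(n)$. Each $\theta_i$ lies in $R^\mu$, because $w_2$ does.

\begin{lem}\label{lem:coaction}
For $i\geq2$, we have
\[
\mu g_i\equiv g_i+t\theta_i,\qquad \mu(Sq^1g_i)\equiv Sq^1g_i+t^2\theta_i\pmod{J_i}.
\]
\end{lem}
\begin{proof}
By Serre's computation of $H^*(K(\Z/2,2))$ \cite{Ser53}, each $Sq^a\theta_j$ is a polynomial in the $\theta$'s. Since $\deg\theta_j=2^j+1$, instability and degree considerations show that for $i\geq2$
\[
Sq^aJ_i\subset J_{i+1},\qquad Sq^1J_i\subset J_i,\qquad Sq^1\theta_i\in J_i,\qquad Sq^{2^i-1}\theta_i\in J_{i+1}.
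\]
As $n\equiv4\pmod8$, we have $\mu w_6=w_6+tw_5$, and $\theta_2=w_5+w_2w_3$. This is the first congruence for $i=2$. Applying $Sq^{2^i}$ to the first congruence for $i$ gives it for $i+1$, and applying $Sq^1$ gives the second.
\end{proof}

\begin{prop}\label{prop:generate}
The ring $H^*(BSs(n))$ is generated by the image of $\PP$, by $\zeta$, and by $y_i,Sq^1y_i$ for $2\leq i<2m$. Multiplication by $x$ is injective on $F^1H^*(BSs(n))$. For every class $f$, some $x^af$ is a $\PP$-linear combination of the monomials
\[
y_I\zeta^j=\zeta^j\prod_{i\in I}y_i,\qquad I\subset\{2,\dots,2m-1\},\ j\geq0 .
\]
\end{prop}
\begin{proof}
Put $\HH_i^*=\HH^*(R/J_i)$. We claim that, for $2\leq i\leq2m$, this ring is generated by $\HH_i^0$, $x$ and $x'$, and that $x$ is injective on $\HH_i^{>0}$. For $i=2$ this follows from Proposition \ref{prop:E2}.

Assume the claim for some $i<2m$. By Theorem \ref{thm:quillen} there is an exact sequence of comodules
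\[
0\to R/J_i\xrightarrow{\theta_i}R/J_i\to R/J_{i+1}\to0 .
\]
Its connecting map $\partial:\HH^s_{i+1}\to\HH_i^{s+1}$ is $\HH_i^*$-linear. By Lemma \ref{lem:coaction}, $g_i$ and $Sq^1g_i$ lie in $\HH^0_{i+1}$, and
\[
\partial g_i=x,\qquad\partial(Sq^1g_i)=x'.
\]
So $\partial$ maps onto $\HH_i^{>0}$, and $\HH^*_{i+1}$ is generated by $1,g_i,Sq^1g_i$ as an $\HH_i^*$-module. For $s\geq1$ we get short exact sequences
\[
0\to\HH_i^s\to\HH_{i+1}^s\to\HH_i^{s+1}\to0,
\]
so $x$ is injective on $\HH^{>0}_{i+1}$. This proves the claim. We also note that $\partial(xu-g_i\,\partial u)=0$ for all $u\in\HH_{i+1}^*$. Hence
\begin{equation}\label{eq:span}
x\HH^*_{i+1}\subset\HH_i^*\cdot1+\HH_i^*\cdot g_i .
\end{equation}

Since $\zeta$ comes from $BSs(n)$, the $E_2$-term of \eqref{eq:ss} for $(Spin(n),z)$ is $\HH^*_{2m}[\zeta]$. By the above and Proposition \ref{prop:E2}(1), it is generated by the image of $\HH^*(R)$, by $\zeta$, and by the $g_i$ and $Sq^1g_i$. All these are permanent cycles, by Corollary \ref{cor:detect} and Lemma \ref{lem:y}. So $E_2$ is the associated graded ring of $H^*(BSs(n))$, and the first two assertions follow.

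For the last one, let $f\in F^s$ have degree $d$. By \eqref{eq:span}, $x^{2m}f$ differs from a combination of the required kind by a class in $F^{s+2m+1}$, of degree $d+4m$. This step lowers the quantity $d-2s$ by $2$. A class for which this quantity is negative is zero, so the process ends after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:generate} and Lemma \ref{lem:y}, only injectivity remains. Regard elements of $H^*(B\hat N)$ and $H^*(B\hat L)$ as polynomials in $\eta$ over $C_1/(c,c')$ and $C_2/(c,c')$. In both coefficient rings $x$ is a nonzerodivisor.

The leading term of $y_2$ is $x\eta$. Since $Sq\,\eta=\eta+\eta^2$, the leading term of $y_i$ is $x\eta^{2^{i-2}}$. The leading term of $\zeta$ is $\eta^{2^{2m-2}}$, because $\zeta$ is nonzero on the center of $Ss(n)$, where all coefficients of positive degree vanish. So the monomials $y_I\zeta^j$ have distinct degrees in $\eta$, and their leading coefficients are powers of $x$.

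Suppose that all three restrictions of $f$ vanish. Then $f\in F^1$. Write $x^af=\sum f_{I,j}\,y_I\zeta^j$ with $f_{I,j}\in\PP$. By the previous paragraph, each $f_{I,j}$ maps to zero in $C_1/(c,c')\times C_2/(c,c')$. By Corollary \ref{cor:detect}, $xf_{I,j}$ lies in the ideal $(c,c')$, which maps to zero in $H^*(BSs(n))$. So $x^{a+1}f=0$, and $f=0$ by Proposition \ref{prop:generate}.
\end{proof}

\section{Proof of Corollary \ref{cor:app}}

(1) In the notation of Lemma \ref{lem:I1}, put $h=e_3(z)+\binom m3e_1(z)^3$. Since $2m\equiv2\pmod4$, both $e_1(z)$ and $e_3(z)$ are translation invariant, so $h\in I_1$. By \eqref{eq:meet}, on $\bar N\cap\bar L$ the polynomial $\prod(X+z_i)$ is a product of $m$ factors of the form $X^2+e_1(z)X+b_i$. As $m$ is odd, $h$ vanishes there. Hence $(0,\sigma xh,0)\in\PP$.

Let $\xi\in H^{15}(BSs(n))$ be the image of this triple. Since $\sigma^3=0$ in $H^*(B\hat N)$, Theorem \ref{thm:main} gives $\xi^3=0$. The ring $H^*(B\hat N)$ is free over $\F[\sigma]/(\sigma^3)$, and its quotient by $\sigma$ is a domain. In this domain $h\neq0$, because $h$ reduces to $e_3(v)^2$ modulo $x$. So $\xi^2\neq0$.

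The mod $2$ cohomology of the classifying space of a compact abelian Lie group is the tensor product of a polynomial algebra and an exterior algebra. Its nilpotent elements have square zero, so $\xi^2$ vanishes on every closed abelian subgroup.

(2) Let $u\in H^{13}(BSs(n);\Z)$ be the integral Bockstein of the Pontryagin square of $y_2$, so that $4u=0$. By the formula for the second Bockstein of a square \cite{Bro61}, the mod $2$ reduction of $u$ is congruent to $y_2Sq^1y_2+Sq^6Sq^1y_2$ modulo the image of $Sq^1$. On $BSpin(n)$ this class becomes $w_6w_7+Sq^6w_7=w_{13}$, which is nonzero for $n\geq20$.

Suppose that $2u=0$. Then the reduction of $u$ lies in the image of $Sq^1$. So $w_{13}=Sq^1f$ for some $f\in H^{12}(BSpin(n))$ with $\mu f=f$. This group has basis $w_4^3$, $w_4w_8$, $w_6^2$, $w_{12}$, and $Sq^1$ kills the first three elements. Hence $w_{12}$ occurs in $f$. But then $tw_{11}$ occurs in $\mu f$, a contradiction. So $u$ has order $4$. \qed

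\end{document}
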